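\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The exceptional set in coprime approximation]{The dimension of the exceptional set in coprime inhomogeneous Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\in\N$ and $\alpha,\gamma\in\R$, write $\|\gamma-n\alpha\|'$ for the least value of $|n\alpha-m-\gamma|$ over the integers $m$ coprime to $n$. Jitomirskaya and Liu showed that no absolute constant bounds $\liminf n\|\gamma-n\alpha\|'$. Let $f$ increase to infinity. We prove that the pairs $(\alpha,\gamma)$, $\alpha\notin\Q$, with $n\|\gamma-n\alpha\|'>f(n)$ for all large $n$ form a set of Hausdorff dimension at most $3/2$, with equality if and only if
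\[
f(n)=o\Big(\frac{\log n}{(\log\log n)^2}\Big).
\]
For such $f$ and every fixed $\gamma\notin\Z$, the corresponding set of $\alpha$ has dimension exactly $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:\N\to[1,\infty)$ be non-decreasing, let $\alpha$ be irrational and let $\gamma$ be real. We are interested in the integer solutions of
\begin{equation}\label{ineq}
|n|\,|n\alpha-m-\gamma|\le f(|n|),\qquad n\ne0.
\end{equation}
If $\gamma\notin\alpha\Z+\Z$, there are infinitely many by Minkowski's theorem, even with $1/4$ on the right. To describe what happens when $n$ and $m$ must be coprime, put
\[
\|\gamma-n\alpha\|'=\min\{|n\alpha-m-\gamma|:m\in\Z,\ \gcd(n,m)=1\}
\]
and introduce the exceptional sets
\begin{align*}
E(f)&=\{(\alpha,\gamma)\in(\R\setminus\Q)\times\R:\ n\|\gamma-n\alpha\|'>f(n)\text{ for all large }n\in\N\},\\
E_\infty&=\{(\alpha,\gamma)\in(\R\setminus\Q)\times\R:\ n\|\gamma-n\alpha\|'\to\infty\text{ as }n\to\infty\}.
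\end{align*}

Chalk and Erd\H os \cite{CE}, building on \cite{Er}, proved that $E(f)$ is empty when $f(n)$ is a large multiple of $(\log n/\log\log n)^2$. A conjecture of Laurent and Nogueira \cite{LN} predicted that a constant would suffice in \eqref{ineq}. Jitomirskaya and Liu \cite[Theorem 1.1]{JL} showed that, on the contrary, $E(C)\neq\emptyset$ for every constant $C$. They obtained dense uncountable sets of examples, and they also proved that for each $\alpha$ the exceptional $\gamma$ form a null set. Moshchevitin \cite{Mo} then found uncountably many points in $E(f)$ for $f$ a small multiple of $\sqrt L$, where
\[
L(n)=\frac{\log n}{(\log\log n)^2}.
\]
In both constructions the continued fraction of $\alpha$ obeys congruence conditions, and $\gamma$ is built from $\alpha$.

Our main result gives the Hausdorff dimension of the set of counterexamples, together with the exact range of rates for which this dimension persists.

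\begin{theorem}\label{main}
We have $\dim E_\infty=3/2$. If $f$ is non-decreasing and unbounded, then $\dim E(f)\le 3/2$, and
\[
\dim E(f)=\frac32\quad\Longleftrightarrow\quad f(n)=o(L(n)).
\]
\end{theorem}

\begin{remark}
For the sets considered in \cite{JL}, the proof gives $\dim E(C)\ge3/2$ for all $C$, and $\dim E(C)\to3/2$ as $C\to\infty$. Our upper bounds use only positive $n$, while our constructions exclude solutions of both signs. So the results are unchanged if negative $n$ are admitted.
\end{remark}

The second result says that the shift may be prescribed in advance.

\begin{theorem}\label{shift}
Let $\gamma\in\R\setminus\Z$, and let $f$ be non-decreasing and unbounded with $f=o(L)$. Then
\[
\dim\{\alpha:(\alpha,\gamma)\in E(f)\}=\dim\{\alpha:(\alpha,\gamma)\in E_\infty\}=\frac12 .
\]
The same holds with $\alpha$ restricted to any non-empty open interval.
\end{theorem}

Finally, no congruence condition on $\alpha$ is needed.

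\begin{theorem}\label{slope}
Suppose that the partial quotients of $\alpha$ tend to infinity, or that $\alpha$ is the image of such a number under a M\"obius transformation with integer coefficients. Then $\dim\{\gamma:(\alpha,\gamma)\in E_\infty\}=1$.
\end{theorem}

Since $\frac{e-1}{e+1}=[2,6,10,14,\dots]$, this applies to $\alpha=e$.

\begin{remark}\hfill
\begin{itemize}
\item For $\gamma=0$ the sets in Theorem \ref{shift} are empty. For other integers $\gamma$ we prove only the upper bound $1/2$. Also, Theorem \ref{main} locates the rate at which the dimension drops. It does not determine the rate at which $E(f)$ becomes empty.
\item Without coprimality, analogues of $E_\infty$ for $r\times s$ matrices were studied by Kim \cite{Ki} and Mirzadeh \cite{Mi}. For $r+s\ge3$ and a fixed non-integral shift, the dimension is $rs-rs/(r+s)$ by \cite{Mi}. Theorem \ref{shift} shows that coprimality produces the value of this formula at $r=s=1$. For a counterpart of Theorem \ref{slope} without coprimality, with a positive lower limit in place of an infinite one, see \cite{BKLR}.
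\end{itemize}
\end{remark}

Our constructions start from three earlier ideas. Erd\H os \cite{Er} assigned a prime to each point of a box by the Chinese remainder theorem. Jitomirskaya and Liu \cite{JL} maintained such a pattern along the continued fraction. Moshchevitin \cite{Mo} replaced the box by a hyperbolic cross. We set up the pattern afresh at each step and, when $\gamma$ is prescribed, choose the primes adaptively. The upper bounds come from a recursion in which the length of each step is dictated by the size of a common prime factor.

Section 2 contains the preparations. Theorems \ref{slope}, \ref{shift} and \ref{main} are proved, in this order, in \S 3, \S 4 and \S 5. Besides standard facts on primes and continued fractions, we quote only two textbook results on Hausdorff dimension.

Throughout, $\dim$ is Hausdorff dimension, $\{x\}=x-\lfloor x\rfloor$, and $\ell$ denotes a prime. We write $A\ll B$ for $A=O(B)$. All our sets are $1$-periodic in $\alpha$, so we take $\alpha\in(0,1)$.

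\section{Coprime pairs in continued fraction coordinates}

Let $\alpha=[a_1,a_2,\dots]$ have convergents $p_k/q_k$, with $p_0=0$, $q_0=1$, and let $\theta_k=q_k\alpha-p_k$. Then
\[
|\theta_k|\le \frac1{q_{k+1}},\qquad q_kp_{k-1}-q_{k-1}p_k=(-1)^k .
\]
We call $q_k$ the denominator of the word $(a_1,\dots,a_k)$. The closure of the set of $\alpha$ beginning with this word is its \emph{cylinder}, an interval of length $1/(q_k(q_k+q_{k-1}))$. The denominator of a concatenation of words is at least the product of their denominators. A fraction comes from at most two words, so $O(Y^2)$ words have denominator at most $Y$.

Given $\gamma$, put $x_k=\lfloor q_k\gamma\rfloor$. For $w=(n,m)\in\Z^2$ put $\eps(w)=n\alpha-m-\gamma$ and
\begin{align}
X_k(w)&=np_k-mq_k=q_k(n\alpha-m)-n\theta_k,\label{X}\\
\xi_k(w)&=X_k(w)-q_k\gamma=q_k\eps(w)-n\theta_k.\label{xi}
\end{align}
The map $w\mapsto(X_{k-1}(w),X_k(w))$ is an automorphism of $\Z^2$. Hence
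\begin{equation}\label{gcd}
\gcd(n,m)=\gcd(X_{k-1}(w),X_k(w)).
\end{equation}
Solving \eqref{xi} for $n$ and $\eps$ gives
\begin{equation}\label{inv}
(-1)^kn=q_k\xi_{k-1}-q_{k-1}\xi_k,\qquad (-1)^k\eps=\theta_k\xi_{k-1}-\theta_{k-1}\xi_k .
\end{equation}

Let
\[
\Omega(F)=\{(u,v)\in\Z^2:(1+|u|)(1+|v|)\le F\}.
\]
For $F\ge1$ this set has at most $4F(1+\log F)$ elements. Both constructions rely on the next lemma.

\begin{lemma}\label{cross}
Suppose that $f(n)=O(\log n)$ as $n\to\infty$, and that $\{q_k\gamma\}\in[\frac15,\frac45]$ for all large $k$. Let $(n,m)$ solve \eqref{ineq} with $|n|$ large. Then there are $k$ with $q_{k+1}^2\ge|n|$ and $(u,v)\in\Omega(400f(q_{k+1}^2))$ such that
\[
\gcd(n,m)=\gcd(x_k+u,x_{k+1}+v).
\]
\end{lemma}

\begin{proof}
Let $w=(n,m)$. We have $|\xi_k|\ge1/5$ for large $k$, so $\eps\ne0$ by \eqref{xi}. Choose $k$ with
\[
q_kq_{k+1}\le|n/\eps|<q_{k+1}q_{k+2}.
\]
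This $k$ is large, since $|n/\eps|\ge n^2/f(|n|)$. By \eqref{xi},
\[
|\xi_k|\le 2|n|/q_{k+1},\qquad |\xi_{k+1}|\le2q_{k+1}|\eps|.
\]
The second inequality gives $q_{k+1}\ge|n|/(10f(|n|))\ge|n|^{1/2}$. Multiplying the two, we get $|\xi_k\xi_{k+1}|\le4f(q_{k+1}^2)$. Write $X_k(w)=x_k+u$ and $X_{k+1}(w)=x_{k+1}+v$. Then $|\xi_k|=|u-\{q_k\gamma\}|\ge(1+|u|)/10$, and likewise $|\xi_{k+1}|\ge(1+|v|)/10$. Now apply \eqref{gcd}.
\end{proof}

The following count is essentially the one in \cite{Er}.

\begin{lemma}\label{box}
Let $B_1,B_2\ge1$, $B=\max(B_1,B_2)$, $Y\ge 2B$ and $P\ge2$. In a box contained in $[-Y,Y]^2$ with sides $B_1,B_2$ parallel to the axes, the number of integer points whose coordinates share a prime factor $\ell\ge P$ is
\[
\ll B_1B_2/P+B\log Y .
\]
\end{lemma}

\begin{proof}
The primes $\ell\le B$ account for at most $\sum_{P\le \ell\le B}(B_1/\ell+1)(B_2/\ell+1)$ points, which is within the bound. A non-zero first coordinate has $O(\log Y)$ prime factors, and each factor $\ell>B$ divides at most one possible second coordinate. At most $B+1$ points have first coordinate zero.
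\end{proof}

We also need \cite[Example 4.6 and Corollary 7.10]{Fa}. The second part is Marstrand's slicing theorem.

\begin{lemma}\label{dim}
\textup{(a)} Consider a Cantor set in which every interval of level $k-1$ contains at least $m_k\ge2$ closed intervals of level $k$, separated by gaps of length at least $d_k$. Assume that $d_k$ is decreasing and that the lengths of the intervals tend to $0$. Then the set has dimension at least
\[
\liminf_{k\to\infty}\frac{\sum_{i<k}\log m_i}{-\log(m_kd_k)}.
\]
\textup{(b)} If $A\subset\R^2$ is a Borel set, then almost every horizontal section of $A$ has dimension at most $\max(0,\dim A-1)$.
\end{lemma}

\section{Proof of Theorem \ref{slope}}

Assume first that $a_k\to\infty$. Let $F_k\to\infty$ be a non-decreasing sequence of positive integers. Let $\ell_k(u,v)$, $(u,v)\in\Omega(F_k)$, list the $\#\Omega(F_k)$ smallest primes $\ell>F_k$ with $\ell\equiv(-1)^k\pmod 4$, and let $P_k$ be their product. Then $M_k=P_{k-1}P_k$ is squarefree and is bounded in terms of $F_k$. We let $F_k$ grow so slowly that
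\begin{equation}\label{slow}
\log M_k=o(\log a_k).
\end{equation}
By the Chinese remainder theorem, the conditions
\begin{align*}
x&\equiv-v\pmod{\ell_{k-1}(u,v)}&&\text{for }(u,v)\in\Omega(F_{k-1}),\\
x&\equiv-u\pmod{\ell_k(u,v)}&&\text{for }(u,v)\in\Omega(F_k)
\end{align*}
define one residue class modulo $M_k$. Consider the intervals $[(x+\frac15)/q_k,(x+\frac45)/q_k]$ with $x$ in this class. Start with one of them at a large level, and at each later level keep those contained in an interval already kept. Call the resulting Cantor set $\Gamma$.

Lemma \ref{dim}(a) applies with
\[
m_k=\Big\lfloor\frac{q_k}{2M_kq_{k-1}}\Big\rfloor,\qquad d_k=\frac{M_k}{2q_k}.
\]
Here $m_kd_k\ge1/(5q_{k-1})$, and $\log m_k\sim\log(q_k/q_{k-1})$ by \eqref{slow}. Hence $\dim\Gamma=1$.

Let $\gamma\in\Gamma$. For large $k$ and $(u,v)\in\Omega(F_k)$, the prime $\ell_k(u,v)>F_k$ divides both $x_k+u$ and $x_{k+1}+v$. Apply Lemma \ref{cross} with an unbounded $f(n)=O(\log n)$ such that $400f(q_{k+1}^2)\le F_k$ for large $k$. It shows that
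\begin{equation}\label{biggcd}
\gcd(n,m)\to\infty\quad\text{if $|n|\to\infty$ and $|n|\,|n\alpha-m-\gamma|$ stays bounded.}
\end{equation}

Now let $\alpha'=(A\alpha+B)/(C\alpha+D)$ with integer coefficients and $AD-BC\ne0$. This includes $\alpha'=\alpha$. Put $\gamma'=\gamma/(C\alpha+D)$. Suppose that $|n'|\,|n'\alpha'-m'-\gamma'|$ is bounded along a sequence of coprime pairs with $|n'|\to\infty$. Set $n=An'-Cm'$ and $m=Dm'-Bn'$. Then $n=O(|n'|)$ and
\[
n\alpha-m-\gamma=(C\alpha+D)(n'\alpha'-m'-\gamma')=O(1/|n'|).
\]
Distinct pairs $(n',m')$ give distinct pairs $(n,m)$, so $|n|\to\infty$. But $\gcd(n,m)$ divides $(AD-BC)n'$ and $(AD-BC)m'$, hence it divides $AD-BC$. This contradicts \eqref{biggcd}. Thus $(\alpha',\gamma')\in E_\infty$ for all $\gamma'$ in a rescaled copy of $\Gamma$. \qed

\section{Proof of Theorem \ref{shift}}

Theorem \ref{shift} will follow from the lower bound in Theorem \ref{lower} and the upper bound in Theorem \ref{upper}.

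\begin{theorem}\label{lower}
Let $\gamma\notin\Z$, let $f=o(L)$ be non-decreasing, and let $I\subset(0,1)$ be a non-empty open interval. The irrational $\alpha\in I$ for which \eqref{ineq} has finitely many coprime solutions form a set of dimension at least $1/2$.
\end{theorem}

\begin{proof}
For large integers $Q$ define
\[
B(Q)=\Big\lceil\exp\Big(\sqrt{f(Q^8)\log Q}\,\log\log Q\Big)\Big\rceil .
\]
This function is non-decreasing and unbounded. Since $f=o(L)$,
\begin{equation}\label{B}
\log B(Q)=o(\log Q),\qquad f(Q^8)(\log\log Q)^2=o(\log B(Q)).
\end{equation}

Fix an integer $\omega\ge8$. Fix also a word of length $k_0\ge1$ whose cylinder lies in $I$ and for which $q_{k_0}\gamma\notin\Z$. This is possible because consecutive denominators are coprime and $\gamma\notin\Z$. Take an integer $Q_{k_0}$, sufficiently large in terms of all these data, and for $k\ge k_0$ set
\[
B_k=B(Q_k),\qquad Q_{k+1}=2B_k^{\omega}Q_k,\qquad F_{k+1}=400f(Q_k^8).
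\]
Put $F_{k_0}=0$. We shall always choose $a_{k+1}\le B_k^\omega$. Then $q_k\le Q_k$, and $Q_{k+1}\le Q_k^2$ by \eqref{B}. In particular,
\begin{equation}\label{Fk}
F_k\ge400f(q_{k+1}^2)\qquad(k>k_0).
\end{equation}

We call a word of length $k$ \emph{good} if it is equipped with distinct primes $\ell_k(u,v)$, $(u,v)\in\Omega(F_k)$, with product $P\le B_k$, such that:
\begin{itemize}
\item[(A)] $x_k\equiv-u\pmod{\ell_k(u,v)}$ for all $(u,v)\in\Omega(F_k)$;
\item[(B)] there are integers $t,b$ with $2\le t\le B_k$, $\gcd(b,tP)=1$ and $|tq_k\gamma-b|\le\frac1{100P}$.
\end{itemize}
Condition (B) is what allows us to steer $x_{k+1}$ by the choice of $a_{k+1}$ alone.

The initial word is good with $P=1$. Indeed, Dirichlet's theorem gives coprime $t\ge1$ and $b$ with $|tq_{k_0}\gamma-b|$ less than both $1/100$ and the distance from $q_{k_0}\gamma$ to $\Z$. Then $t\ge2$, and $t\le B_{k_0}$ if $Q_{k_0}$ is large.

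\medskip
{\bf Claim:} Given a good word of length $k$, every block of $B_k^7$ consecutive integers in $[1,B_k^\omega]$ contains a value of $a_{k+1}$ for which the extended word is good and
\begin{equation}\label{step}
\{q_{k+1}\gamma\}\in[\tfrac15,\tfrac45],\qquad x_{k+1}\equiv-v\pmod{\ell_k(u,v)}\quad\text{for }(u,v)\in\Omega(F_k).
\end{equation}

To prove the Claim, write $B=B_k$, $Q=Q_k$, $F=F_{k+1}$ and $y=q_k\gamma$. If $a_{k+1}=a$, then $q_{k+1}\gamma$ equals $Y(a)=ay+q_{k-1}\gamma$. The congruences in \eqref{step} say that $x_{k+1}\equiv r\pmod P$ for a certain integer $r$.

Let $a_*$ be the first element of the block. For $0\le h<tP$, condition (B) gives
\[
|Y(a_*+h)-Y(a_*)-hb/t|\le1/100 .
\]
Modulo $P$, the numbers $hb/t$ run through all multiples of $1/t$. As $1/t\le1/2$, some $h$ satisfies $Y(a_*)+hb/t\in r+[\frac14,\frac34]+P\Z$. For $a'=a_*+h$ we obtain
\[
\lfloor Y(a')\rfloor\equiv r\pmod P,\qquad \beta:=\{Y(a')\}\in[0.24,0.76].
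\]
By Dirichlet's theorem there are integers $s,t',D,J$ such that
\begin{gather*}
1\le t'\le B,\qquad \gcd(s,t')=1,\qquad |t'\beta-s|\le1/B,\\
1\le D\le B^5,\qquad |Dy/P-J|\le B^{-5}.
\end{gather*}
The position of $\beta$ forces $t'\ge2$, so $s-t'u\neq0$ for all $u\in\Z$. Also $J\ne0$, because $|Dy/P|\ge|\gamma|/B>B^{-5}$. Thus
\[
\Delta=JP\prod_{|u|\le F}(s-t'u)
\]
is a non-zero integer. Since $F\le\log Q$ and $B\le Q$, we have $\log|\Delta|\ll(\log Q)^2$. We can therefore choose distinct primes $\ell_{k+1}(u,v)\le(\log Q)^3$, $(u,v)\in\Omega(F)$, none of which divides $\Delta$. By \eqref{B}, their product $P'$ satisfies
\[
\log P'\ll F\log F\log\log Q=o(\log B).
\]
So $P'\le B/200$.

For $0\le i<P'$ we have
\[
|Y(a'+iD)-Y(a')-iJP|\le P'PB^{-5}\le B^{-3}.
\]
Hence $\lfloor Y(a'+iD)\rfloor=\lfloor Y(a')\rfloor+iJP$, and the fractional part stays within $B^{-3}$ of $\beta$. Each choice $a_{k+1}=a'+iD$ thus satisfies \eqref{step}. It lies in the block, since $h+iD<B^2+B^6\le B^7$. As $\gcd(JP,P')=1$, we can choose $i$ so that (A) holds at level $k+1$.

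Finally, let $b'=t'x_{k+1}+s$. It is coprime to $t'$, and $b'\equiv s-t'u\not\equiv0\pmod{\ell_{k+1}(u,v)}$. Moreover,
\[
|t'q_{k+1}\gamma-b'|\le B^{-1}+B^{-2}\le\frac1{100P'}.
\]
This is (B) at level $k+1$, and the Claim is proved.

\medskip
Split $[1,B_k^\omega]$ into blocks of $B_k^7$ integers, and apply the Claim to every second block. Repeating this at each level, we obtain a Cantor set of irrational numbers $\alpha\in I$. For each of them, (A) and \eqref{step} show that $\ell_k(u,v)$ divides $x_k+u$ and $x_{k+1}+v$. By \eqref{Fk} and Lemma \ref{cross}, inequality \eqref{ineq} has finitely many coprime solutions.

Two chosen cylinders with the same parent are separated by a cylinder that was not chosen. So Lemma \ref{dim}(a) applies with
\[
m_{k+1}=\lfloor B_k^{\omega-7}/2\rfloor,\qquad d_{k+1}=1/(2Q_{k+1}^2).
\]
We have $\log Q_k\sim\omega\sum_{i<k}\log B_i$ and $\log B_k=o(\log Q_k)$. The dimension is therefore at least $(\omega-7)/(2\omega)$. Let $\omega\to\infty$.
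\end{proof}

We turn to the upper bound. We allow $\gamma$ to vary as well, because this will be needed in \S 5. Fix $G,n_0\in\N$. Let $S$ be the set of pairs $(\alpha,\gamma)$, with $\alpha\in(0,1)$ irrational and $|\gamma|\le G$, for which \eqref{ineq} has no coprime solution with $n\ge n_0$. The set $E(f)$ is a countable union of translates of such sets. When we say that \emph{$\gamma$ is fixed}, we replace $S$ by one of its horizontal sections.

A \emph{cell} of level $k\ge0$ is a tuple $c=(a_1,\dots,a_k;x_k)$ arising from some $(\alpha,\gamma)\in S$. For each cell we choose one such pair as its \emph{representative}, and we write $q(c)=q_k$. The pairs giving rise to $c$ lie in a rectangle with sides $q(c)^{-2}$ and $q(c)^{-1}$. Define the finite sums
\[
Z_\sigma(Q)=\sum_{q(c)\le Q}q(c)^{-\sigma}.
\]

\begin{theorem}\label{upper}
For every $\delta>0$ there is $C$ with the following property. If $f(n)\ge C$ for large $n$, then $Z_{2+\delta}(Q)$ is bounded in $Q$, and so is $Z_{1+\delta}(Q)$ when $\gamma$ is fixed. Consequently $\dim E(f)\le(3+\delta)/2$, and every horizontal section of $E(f)$ has dimension at most $(1+\delta)/2$.
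\end{theorem}

The proof requires some notation and two lemmas. Let $n_0\le Q_0<Q_1$, and let $K_0$ be large. Suppose that each cell $c$ with $Q_0<q(c)\le Q_1$ is assigned a power of two $K=K(c)$ such that
\begin{equation}\label{K}
K\ge K_0,\qquad 9K^2\le f(q(c)).
\end{equation}

For any cell $c$, of level $k$, let $w_c=(n,m)$ be the unique point with $0\le n<q_k$ and $X_k(w_c)=x_k$. By \eqref{xi}, $|\eps(w_c)|\le2/q_k$ for every pair giving rise to $c$. If $Q_0<q(c)\le Q_1$, let
\[
W(c)=\{w_c+u(q_k,p_k)+v(q_{k-1},p_{k-1}):\ K\le u<2K,\ 0\le v<K\},
\]
where $u$ and $v$ are integers. For the representative of $c$, every $w=(n,m)\in W(c)$ satisfies
\begin{equation}\label{W}
Kq_k\le n\le3Kq_k,\qquad|\eps(w)|\le3K/q_k,\qquad|X_k(w)-x_k|<K.
\end{equation}
By \eqref{K} it solves \eqref{ineq}, so $\gcd(n,m)>1$. Let $\ell(w)$ be the largest prime factor of $\gcd(n,m)$.

A prime $\ell$ divides at most $(K/\ell+1)^2$ points of $W(c)$. Since $\sum_\ell\ell^{-2}<0.46$,
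\[
\sum_{\ell\le K^{3/2}}(K/\ell+1)^2\le0.46K^2+O(K^{3/2})\le K^2/2 .
\]
So we can choose disjoint sets $W^-(c),W^+(c)\subset W(c)$, of $K^2/4$ points each, such that
\begin{equation}\label{median}
K^{3/2}<\ell(w)\le\ell(w')\qquad\text{for }w\in W^-(c),\ w'\in W^+(c).
\end{equation}

A \emph{marked cell} is a pair $(c,w)$ with $w\in W^-(c)$. Given a marked cell, let $j$ be the largest index with $q_j\le3Kq_k/\ell(w)$. It exists because $\ell(w)\le n\le3Kq_k$, and $j<k$ because $\ell(w)>3K$. Let $c'$ be the cell of level $j$ arising from the representative of $c$. Let $R$ be the power of two with $R\le q_k/q_j<2R$. Then
\begin{equation}\label{ell}
\frac{3Kq_k}{q_{j+1}}<\ell(w)<6KR,\qquad\text{and hence}\qquad K<36R^2 .
\end{equation}
We call $(c',R,K)$ the \emph{type} of $(c,w)$, and we let $\nu(c',R,K)$ be the number of marked cells of this type.

\begin{lemma}\label{count}
For the marked cells $(c,w)$ of a given type $(c',R,K)$ the following hold, with absolute implied constants. Here $(\alpha,\gamma)$ is the representative of $c$.
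\begin{itemize}
\item[(a)] There are $O(KR\log R)$ possible points $w$.
\item[(b)] Given $w$, the number $\alpha$ is confined to an interval of length $O((1+R/K)(Rq_j)^{-2})$.
\item[(c)] Given $w$ and an interval of length $Y(Rq_j)^{-2}$, $Y\ge1$, there are $O(KY)$ cells $c$ with $\alpha$ in this interval.
\end{itemize}
In particular,
\begin{equation}\label{nu}
\nu(c',R,K)\ll K^2R^2\Big(\frac1R+\frac1K\Big)\log R .
\end{equation}
If $\gamma$ is fixed, then $\nu(c',R,K)\ll KR\log R$.
\end{lemma}

\begin{proof}
(a) Fix $\ell=\ell(w)$. By \eqref{xi}, \eqref{W} and \eqref{ell},
\[
|X_j(w)-x_j|\le1+3K+3Kq_k/q_{j+1}\le2\ell .
\]
The form $X_j$ and the integer $x_j$ are determined by $c'$, and $\ell$ divides $X_j(w)$. So $X_j(w)$ takes at most five values. Two points of $\ell\Z^2$ with the same value of $X_j$ differ by a multiple of $\ell(q_j,p_j)$. As $0<n<6KRq_j$, each value gives at most $6KR/\ell+1\le12KR/\ell$ points. Sum over $\ell<6KR$ and use $K<36R^2$.

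(b) Let $w-w_{c'}=(n_1,m_1)$. Then $n_1\ge Kq_k/2$ and $|n_1\alpha-m_1|\le3K/q_k+2/q_j$. Therefore
\[
\Big|\alpha-\frac{m_1}{n_1}\Big|\le\frac6{q_k^2}+\frac4{Kq_jq_k}\ll\frac{1+R/K}{(Rq_j)^2}.
\]

(c) The fraction $p_k/q_k$ is within $(Rq_j)^{-2}$ of $\alpha$. Distinct fractions with denominators below $2Rq_j$ are at least $(2Rq_j)^{-2}$ apart. This leaves $O(Y)$ words $(a_1,\dots,a_k)$. For each word, \eqref{W} leaves $O(K)$ values of $x_k$.

These three statements give \eqref{nu}. If $\gamma$ is fixed, then $|\alpha-(m+\gamma)/n|\le3/q_k^2$ by \eqref{W}. So each $w$ allows $O(1)$ words, and the word determines $x_k$.
\end{proof}

\begin{lemma}\label{rec}
Let $\sigma>\rho>0$, and suppose that $\nu(c',R,K)\le C_1K^2R^\rho\log R$ for all types. If $K_0$ is large enough in terms of $C_1$ and $\sigma-\rho$, then $Z_\sigma(Q_1)\le2Z_\sigma(Q_0)$.
\end{lemma}

\begin{proof}
Each cell $c$ with $Q_0<q(c)\le Q_1$ has $K(c)^2/4$ marks, and $q(c)\ge Rq(c')$ for a mark of type $(c',R,K)$. Hence
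\[
Z_\sigma(Q_1)-Z_\sigma(Q_0)=\sum_{(c,w)}\frac{4q(c)^{-\sigma}}{K(c)^2}\le Z_\sigma(Q_1)\sum_{R,K}4C_1R^{\rho-\sigma}\log R .
\]
The last sum is over powers of two with $K_0\le K<36R^2$. For each $R$ there are $O(\log R)$ values of $K$, and $R>\sqrt{K_0}/6$. So the sum is at most $1/2$ when $K_0$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}]
Take $K(c)=K_0$, a large power of two depending only on $\delta$, and put $C=9K_0^2$. Choose $Q_0\ge n_0$ with $f(Q_0)\ge C$. By Lemma \ref{count}, we may apply Lemma \ref{rec} with $\rho=2$, or with $\rho=1$ if $\gamma$ is fixed, and with $\sigma=\rho+\delta$. Since $Q_1$ is arbitrary, $Z_\sigma$ is bounded.

Every point of $S$ gives rise to cells with arbitrarily large $q(c)$. The rectangle of $c$ is covered by $q(c)$ squares of side $q(c)^{-2}$, and
\begin{equation}\label{cover}
q(c)\,\big(q(c)^{-2}\big)^{(\sigma+1)/2}=q(c)^{-\sigma}.
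\end{equation}
Thus $\dim S\le(3+\delta)/2$. If $\gamma$ is fixed, one interval of length $q(c)^{-2}$ suffices for each cell, and we get the bound $(1+\delta)/2$. Take the union over $G$ and $n_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{shift}]
We have $E(f)\subset E_\infty\subset E(C)$ for every $C$. So Theorem \ref{lower} gives the lower bounds, and Theorem \ref{upper} gives the upper bounds.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Theorem \ref{upper}, $\dim E(f)\le\dim E_\infty\le3/2$. If $f=o(L)$, then almost every horizontal section of the Borel set $E(f)$ has dimension $1/2$ by Theorem \ref{shift}. Lemma \ref{dim}(b) then gives $\dim E(f)\ge3/2$, and so $\dim E_\infty=3/2$ too. It remains to prove the following.

\begin{theorem}\label{drop}
If $f$ is non-decreasing and $\limsup f(n)/L(n)>0$, then $\dim E(f)<3/2$.
\end{theorem}

For large $n_1$ and $n_1\le n\le n_1^{16}$, we have $f(n)\ge f(n_1)$ and $L(n)\le16L(n_1)$. Hence there are $\lambda\in(0,1]$ and an infinite set $\mathcal N\subset\N$ such that
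\begin{equation}\label{g}
f(n)\ge g(n):=\lambda L(n)\qquad\text{for }N^{1/2}\le n\le N^8,\quad N\in\mathcal N .
\end{equation}
Put
\[
\kappa=\lambda/200,\qquad \tau=\kappa/100,\qquad\eta=\tau/20 .
\]
We keep the set $S$ and the cells of \S 4, with $\gamma$ not fixed. Below, $N\in\mathcal N$ is large. Implied constants may depend on $f$, $G$ and $n_0$, but not on $N$.

The aim is to lower the exponent of $R$ in \eqref{nu}. The first lemma shows that a large partial quotient leaves few choices for $\gamma$. This is where the size of $L$ matters.

\begin{lemma}\label{large}
Fix an integer $x$ and a word $(a_1,\dots,a_i)$ with $N^{1/2}\le q_i\le N^8$ and $a_i\ge g(q_i)^{2/\kappa}$. On the pairs in $S$ which begin with this word and have $x_{i-1}=x$, the integer $x_i$ takes at most $3a_i^{1-\kappa/10}$ values.
\end{lemma}

\begin{proof}
Write $a=a_i$ and $F=g(q_i)/4$. Let $\mathcal Y$ be the set of values in question, which we may assume non-empty. It lies in a block of $2a$ consecutive integers. Consider the integer pairs $(u,v)$ with
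\begin{equation}\label{uv}
F^{1/4}\le u\le F^{1/3},\qquad1\le v\le V_u:=\lfloor F/u\rfloor .
\end{equation}
Their number $T$ satisfies
\begin{equation}\label{T}
T\sim\frac{F\log F}{12}\sim\frac{\lambda}{48}\,\frac{\log q_i}{\log\log q_i}.
\end{equation}

Put $z_u=x+(-1)^iu$. Take $y\in\mathcal Y$ and a pair in $S$ which produces it. Define $w=(n,m)$ by $X_{i-1}(w)=z_u$ and $X_i(w)=y+v$. Then $|(-1)^i\xi_{i-1}-u|\le1$ and $|\xi_i|\le v\le a$. By \eqref{inv},
\[
|n-uq_i|\le2q_i,\qquad|\eps(w)|\le\frac{u+1+v}{q_i}\le\frac{2F}{uq_i}.
\]
So $q_i\le n\le2uq_i$, and $n|\eps(w)|\le4F\le f(n)$ by \eqref{g}. The definition of $S$ and \eqref{gcd} now give $\gcd(z_u,y+v)>1$ for all pairs \eqref{uv}.

The numbers $V_u$ are non-increasing and at most $F^{3/4}$. Their sum over a residue class modulo $\ell$ is thus at most $T/\ell+F^{3/4}$. Hence the primes $\ell\le F$ divide $\gcd(z_u,y+v)$ for at most
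\[
\sum_{\ell\le F}\Big(\frac T{\ell^2}+\frac{F^{3/4}}{\ell}+\frac{F^{1/3}}\ell+1\Big)\le0.46\,T+O(F)
\]
pairs. At most $F^{3/4}$ pairs have $z_u=0$. So for at least $T/2$ pairs, $z_u$ is non-zero and shares a prime factor $\ell>F$ with $y+v$. Different pairs give different primes, since $u$ and $v$ vary by less than $F$.

Let $\mathcal P$ be the set of primes $\ell>F$ dividing some non-zero $z_u$. It does not depend on $y$. Each $\ell\in\mathcal P$ determines its $u$, and we write $V(\ell)=V_u$. Since $z_u=O(q_i)$ and $\log q_i=F^{1+o(1)}$, we have $\#\mathcal P\le F^2$. Therefore
\[
\sum_{\ell\in\mathcal P}\frac{V(\ell)}\ell\le F^{3/4}(1+2\log F)\le F^{4/5},\qquad\sum_{\ell\in\mathcal P}V(\ell)\le F^3 .
\]
Say that $\ell\in\mathcal P$ is \emph{active} for $y$ if it divides one of $y+1,\dots,y+V(\ell)$. We have shown that every $y\in\mathcal Y$ has at least $T/2$ active primes.

Let $r=\lfloor\kappa\log a/\log F\rfloor$. Then $a^{\kappa/2}\le F^r\le a^\kappa$, because $F\le a^{\kappa/2}$. Also $r\le T/4$ by \eqref{T}, since $a\le q_i$, $\log F\sim\log\log q_i$ and $\kappa<\lambda/192$. So every $y\in\mathcal Y$ has at least $(T/4)^r\ge F^r$ ordered $r$-tuples of distinct active primes. By the Chinese remainder theorem, given distinct primes $\ell_1,\dots,\ell_r\in\mathcal P$ are all active for at most
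\[
V(\ell_1)\cdots V(\ell_r)\Big(\frac{2a}{\ell_1\cdots\ell_r}+1\Big)
\]
integers of the block. Summing over the tuples gives $F^r\,\#\mathcal Y\le2aF^{4r/5}+F^{3r}$. Thus
\[
\#\mathcal Y\le2a^{1-\kappa/10}+a^{2\kappa}\le3a^{1-\kappa/10}.\qedhere
\]
\end{proof}

Now take $Q_0=N$ and $Q_1=N^8$ in \S 4. For $N<q(c)\le N^8$, let $K=K(c)$ be the largest power of two with $9K^2\le g(q(c))$. Then \eqref{K} holds with $K_0\to\infty$ as $N\to\infty$, and
\begin{equation}\label{K3}
g(q(c))\le\log q(c)\le K^3 .
\end{equation}

\begin{lemma}\label{save}
With these choices, $\nu(c',R,K)\ll K^2R^{2-\eta}\log R$ for all types.
\end{lemma}

\begin{proof}
If $K\ge R^\eta$, this follows from \eqref{nu}. Assume that $K<R^\eta$. We divide the marked cells $(c,w)$ of the given type into two classes. As before, $j$ and $k$ are the levels of $c'$ and $c$.

\medskip
{\bf Case 1:} $a_i\ge R^{1-\tau}$ for some $j<i\le k$.

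Since $q_k/q_j<2R$, we have $a_i<2R$, and the words $(a_{j+1},\dots,a_{i-1})$ and $(a_{i+1},\dots,a_k)$ have denominators at most $2R^\tau$. So there are $O(R^{1+4\tau})$ choices for $i$ and the word of $c$. Fix one. Then $q_i\ge R^{1-\tau}q_j\ge q_k^{1/2}\ge N^{1/2}$, and \eqref{K3} gives
\[
g(q_i)^{2/\kappa}\le K^{6/\kappa}\le R^{6\eta/\kappa}\le a_i .
\]
Thus Lemma \ref{large} applies.

Given $x_j$, there are $O(q_{i-1}/q_j)$ values of $x_{i-1}$. Each allows $O(a_i^{1-\kappa/10})$ values of $x_i$, and each of these allows $O(q_k/q_i)$ values of $x_k$. The product of the three bounds is
\[
\ll Ra_i^{-\kappa/10}\le R^{1-\kappa/20}=R^{1-5\tau}.
\]
So there are $O(R^{2-\tau})$ cells, and $O(K^2R^{2-\tau})$ marked cells, in this case.

\medskip
{\bf Case 2:} $a_i<R^{1-\tau}$ for all $j<i\le k$.

Here we use a second point of $W(c)$. Fix the mark $w$. By \eqref{ell} and $q_{j+1}\le2a_{j+1}q_j$, we have $\ell(w)\ge R^\tau$.

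Let $c$ be a cell of this class with mark $w$, and let $(\alpha,\gamma)$ be its representative. At most $2K$ points of $W(c)$ have first coordinate at distance less than $q_k$ from that of $w$. So we can choose $w'\in W^+(c)$ such that $z=w'-w=(n_1,m_1)$ satisfies
\begin{equation}\label{z}
q_k\le|n_1|\le2Kq_k,\qquad|n_1\alpha-m_1|\le6K/q_k .
\end{equation}
By \eqref{median}, $\ell(w')\ge R^\tau$. Also $|\alpha-m_1/n_1|\le6K/q_k^2$, so by Lemma \ref{count}(c) each $w'$ arises from $O(K^2)$ cells. It remains to count the points $w'$.

Fix one cell $c_0$ of this class with mark $w$, and let $(\alpha_0,\gamma_0)$ be its representative. Since $K<R$, Lemma \ref{count}(b) gives $|\alpha-\alpha_0|\ll1/(KRq_j^2)$. With \eqref{z}, this shows that all the vectors $z$ satisfy
\begin{equation}\label{rect}
|n_1|\ll KRq_j,\qquad|n_1\alpha_0-m_1|\ll1/q_j .
\end{equation}
For the rest of the proof, $k$ is the level of $c_0$, and all continued fraction data are those of $\alpha_0$. Choose $i$ with
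\[
q_{i-1}q_i\le q_jq_k<q_iq_{i+1}.
\]
Then $j<i\le k$. Put $J_1=q_k/q_i$ and $J_2=q_i/q_j$, so that $J_1J_2<2R$. By \eqref{X} and \eqref{rect},
\[
|X_{i-1}(z)|\ll\frac{q_{i-1}}{q_j}+\frac{Kq_k}{q_i}\ll KJ_1,\qquad
|X_i(z)|\ll\frac{q_i}{q_j}+\frac{Kq_k}{q_{i+1}}\ll KJ_2 .
\]
The choice of $i$ gives $J_2/J_1\le q_i/q_{i-1}\le2a_i$. If $i<k$ it also gives $J_1/J_2\le2a_{i+1}$, while $J_1=1$ if $i=k$. By the assumption of Case 2, it follows that $\max(J_1,J_2)\ll R^{1-\tau/2}$.

Thus the points $(X_{i-1}(w'),X_i(w'))$ lie in a box with sides $O(KJ_1)$ and $O(KJ_2)$, centred at $(X_{i-1}(w),X_i(w))$. This box is contained in $[-q_k^3,q_k^3]^2$. The coordinates of each of these points share a prime factor $\ell(w')\ge R^\tau$. By Lemma \ref{box} and \eqref{K3}, the number of $w'$ is
\[
\ll K^2R^{1-\tau}+KR^{1-\tau/2}\log q_k\ll K^4R^{1-\tau/2}.
\]
Using Lemma \ref{count}(a), we conclude that the number of marked cells in Case 2 is
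\[
\ll KR\log R\cdot K^4R^{1-\tau/2}\cdot K^2=K^7R^{2-10\eta}\log R\le K^2R^{2-5\eta}\log R .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{drop}]
Apply Lemmas \ref{save} and \ref{rec} with $\rho=2-\eta$ and $\sigma=2-\eta/2$. For large $N\in\mathcal N$ we get
\[
Z_{2-\eta/2}(N^8)\le2Z_{2-\eta/2}(N)\le2N^{5\eta/8}Z_{2+\eta/8}(N)\ll N^{5\eta/8}.
\]
The last step uses Theorem \ref{upper}, which applies because $f$ is unbounded. Therefore
\[
\sum_{N^2\le q(c)\le N^8}q(c)^{-(2-\eta/8)}\le N^{-3\eta/4}Z_{2-\eta/2}(N^8)\ll N^{-\eta/8}.
\]
Let $S'$ be the set of pairs in $S$ which have a denominator $q_k\in[N^2,N^8]$ for all large $N\in\mathcal N$. By the last estimate and \eqref{cover}, $\dim S'\le3/2-\eta/16$.

A pair in $S\setminus S'$ has $q_{k+1}>q_k^4$, and hence $|\alpha-p_k/q_k|<q_k^{-5}$, for infinitely many $k$. For a given $q$, the strips $|\alpha-p/q|<q^{-5}$, $|\gamma|\le G$, $0\le p\le q$, are covered by $O(q^6)$ squares of side $q^{-5}$. Since $\sum_q q^{6-5s}$ converges for $s>7/5$, we have $\dim(S\setminus S')\le7/5$.

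The number $\eta$ does not depend on $G$ or $n_0$. Taking the union over them, we obtain $\dim E(f)\le3/2-\eta/16$. This proves Theorem \ref{drop}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
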